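# A short proof of the tight bounds for Personalized PageRank estimation in undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Jensen determined, up to logarithmic factors, the complexity of four PageRank estimation problems on undirected graphs. Their theorem covers eight query models, in both the worst and the average case. We give a short, self-contained proof of the whole theorem. We parametrize by the running time instead of the accuracy, so that one parameter specifies both the algorithm and the hard instance. Two short calculations replace the original two-phase algorithm and computer-algebra step. The query bounds we obtain are tight up to constant factors.

## 1. The theorem

### Problems and model

Fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$. Graphs are simple and undirected, without isolated vertices. A *discounted walk* stops at each step with probability $\alpha$ and otherwise moves to a uniformly random neighbor. Let $\pi(s,t)$ be the probability that such a walk from $s$ stops at $t$. Let $\pi(t)$ be the average of $\pi(s,t)$ over $s$.

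The four problems are:

- **Single pair:** given $s,t$, estimate $\pi(s,t)$.
- **Single source:** given $s$, estimate $\pi(s,t)$ for every $t$.
- **Single target:** given $t$, estimate $\pi(s,t)$ for every $s$.
- **Single node:** given $t$, estimate $\pi(t)$.

For a threshold $\delta\in(0,1]$, an estimate of $\pi(s,t)$ is *acceptable* if its error is below $c\max\{\pi(s,t),\delta\}$. An estimate of $\pi(t)$ is acceptable if its error is below $c\,\pi(t)$. On every graph and input, each required estimate must be acceptable with probability at least $1-\eta$. As in [1], $c$ and $\eta$ are small positive constants. We take $c\le\alpha\beta^4/32$ and $\eta<1/2$. Implied constants depend only on $\alpha,c,\eta$.

An algorithm may ask for the degree or the $i$-th neighbor of a vertex. It may also have any subset of the following queries:

- **J** (jump) returns a uniformly random vertex.
- **S** (sorted) returns the $i$-th neighbor in order of increasing degree.
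- **A** (adjacency) tests whether two vertices are adjacent.

Queries apply only to input vertices and vertices returned earlier. Ties in S are broken by position in the adjacency list, although our algorithms work with any tie-breaking. The size parameters $n,m$ are known. Arithmetic, random draws and dictionary operations take constant time. Vectors are stored and output sparsely.

The *average case* averages the expected cost over uniformly random input vertices. The graph itself is always worst-case.

**Theorem 1.** *Let $n\le m\le n^2$, $d=m/n$ and $\delta\in(0,1]$. Let $B$ be the applicable entry of the table below.*

*(a) On graphs with $n$ vertices and at most $m$ edges, $O(B)$ expected queries suffice. The expected time is also $O(B)$, except in rows 1–9 when $B=m$, where it is $O(m\log(2/\delta))$.*

*(b) There is a graph with $\Theta(n)$ vertices and $\Theta(m)$ edges on which every correct algorithm needs $\Omega(B)$ expected queries.*

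| Row | Problem | Case | Extra queries | $B$ |
|---|---|---|---|---|
| 1 | source | both | any | $\min\{m,\ 1/\delta\}$ |
| 2 | pair | worst | any | $\min\{m,\ \sqrt{n/\delta},\ 1/\delta\}$ |
| 3 | pair | average | both S and A | $\min\{m,\ \sqrt{d/\delta},\ \delta^{-2/3}\}$ |
| 4 | pair | average | not both S and A | $\min\{m,\ \sqrt{d/\delta},\ \delta^{-2/3}+d,\ 1/\delta\}$ |
| 5 | target | worst | J or S | $\min\{m,\ n/\sqrt\delta\}$ |
| 6 | target | worst | neither J nor S | $\min\{m,\ n/\delta\}$ |
| 7 | target | average | S | $\min\{m,\ 1/\delta\}$ |
| 8 | target | average | J but not S | $\min\{m,\ d/\delta,\ \delta^{-2}+d,\ \sqrt{m/\delta},\ (n/\delta)^{2/3}+d\}$ |
| 9 | target | average | neither J nor S | $\min\{m,\ d/\delta,\ \delta^{-2}+d\}$ |
| 10 | node | worst | all three | $\sqrt n$ |
| 11 | node | worst | not all three | $\sqrt m$ |
| 12 | node | average | all three | $\min\{d,\sqrt n\}$ |
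| 13 | node | average | not all three | $d$ |

### Previous work

The table is the main theorem of Bertram and Jensen [1], who state rows 1–9 up to polylogarithmic factors. Theirs is the only previous proof I know. It builds on power iteration [4], Monte Carlo sampling [5], backward push [6, 7], bidirectional estimation [8], randomized backward search [9], and Wang's tight single-node bound for the basic model [10]. Its lower bounds adapt the edge switches used for directed graphs in [2]. Later work on directed graphs [3] improves the $O(m\log(1/\delta))$ time of power iteration to $O(m\log n)$. We do not use that result.

### What is new

1. **One parametrization serves both directions.** The proof in [1] balances each algorithm separately and proves fourteen lower bounds, with 24 cases for the range of $\delta$. We rewrite rows 1–9 as one condition, $F(T)\le1/\delta$. All lower bounds then follow from one lemma and four instances, with no cases on $\delta$.

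2. **The two-phase algorithm is unnecessary.** For row 5 with S, [1] combines deterministic and randomized pushing. We show by Cauchy–Schwarz that the randomized pushing of [9] suffices alone. Summable thresholds also remove its logarithmic losses.

3. **The single-node separation is an identity.** In [1] this step is sketched and left to computer algebra. We arrange for $t$ to have maximum degree in its component, and the separation becomes a sum of nonnegative terms.

4. **Every hard instance uses one ordinary switch.** The graph $K_{q,2}$ replaces the subdivided switches of [1] and handles three problems at once.

The algorithmic primitives come from the works above. The split into light and heavy neighbors, and the single-node estimator based on it, come from [1]. Instances 1 and 2 below are essentially those of [1], and Instance 4 modifies one of theirs. Everything we need from these papers is proved here.

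## 2. Inverting the table

For a time budget $T\in[1,m]$, define

$$
z=\begin{cases}\max\{1,\,T/n\}&\text{worst case},\\ \max\{T/d,\,\sqrt T\}&\text{average case},\end{cases}
\qquad
x=\begin{cases}\max\{1,\,T/n\}&\text{with J},\\ 1&\text{without J}.\end{cases}
$$

Our push algorithm will stop at residuals of order $1/z$. Our hard instance will hide an edge from which a walk reaches $t$ with probability of order $1/z$.

Define $F(T)$ by the second column below. The last two columns expand the definition.

| Problem | $F(T)$ | Worst case | Average case |
|---|---|---|---|
| source | $T$ | $T$ | $T$ |
| pair | $Tz$ | $\max\{T,T^2/n\}$ | $\max\{T^2/d,T^{3/2}\}$ |
| target, S | $\min\{T,z^2\}$ | $\max\{1,T^2/n^2\}$ | $T$ |
| target, J but not S | $xz$ | $\max\{1,T^2/n^2\}$ | $\max\{T/d,\sqrt T,T^2/m,T^{3/2}/n\}$ |
| target, neither | $xz$ | $\max\{1,T/n\}$ | $\max\{T/d,\sqrt T\}$ |

**From now on, $T$ is the largest number in $[1,m]$ with $F(T)\le1/\delta$.** Since $F$ is continuous and $F(1)=1$, this number exists, and either $T=m$ or $F(T)=1/\delta$.

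Requiring each monomial to be at most $1/\delta$ shows that $T=B$ in rows 1–3 and 5–7. In rows 4, 8 and 9, it shows that $T$ is the entry with each "$+d$" deleted. Put

$$
k=\begin{cases}\min\{d,1/\delta\}&\text{in row 4},\\ d&\text{in rows 8 and 9},\\ B&\text{in rows 10–13},\\ 0&\text{otherwise}.\end{cases}
$$

In rows 1–9, $k$ is at most every term of the minimum, and $B\le T+k$. Hence $B=\Theta(T+k)$ in those rows.

## 3. Upper bounds

Let $P$ be the transition matrix of the simple random walk, and let $e_v$ be the indicator vector of $v$. The matrix with entries $\pi(s,t)$ is $\Pi=\alpha\sum_{i\ge0}(\beta P)^i$. Its rows sum to $1$, and

$$\Pi=\alpha I+\beta\Pi P. \tag{1}$$

Define the *mass* of a vector $f\ge0$ by $|f|=\sum_v\deg(v)f(v)$. Reversing walks shows that $\deg(u)P^i(u,v)$ is symmetric in $u,v$. Therefore

$$\deg(u)\pi(u,v)=\deg(v)\pi(v,u),\qquad |Pf|=|\Pi f|=|f|. \tag{2}$$

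A discounted walk takes constant expected time. A random variable in $[0,M]$ with mean $\mu$ has variance at most $M\mu$, so

$$\text{the average of $N$ independent copies has variance at most } M\mu/N. \tag{3}$$

Put $C=2/(c^2\eta)$. By Markov's inequality, it suffices to estimate $\pi(s,t)$ with mean squared error at most $2\delta\pi(s,t)/C$.

### 3.1 Two basic algorithms

If $T=m$, read the component of an input vertex with $O(m)$ queries. Compute the required row or column of $\Pi$ from the first $j=O(\log(2/\delta))$ terms of the series. This takes $O(mj)$ time and has error at most $\beta^j<c\delta$. So in rows 1–9 **we may assume $F(T)=1/\delta$**.

*Plain sampling* runs $\lceil C/\delta\rceil$ discounted walks from $s$ and returns the frequencies of their endpoints. By (3), it solves single source, and hence single pair, in time $O(1/\delta)$. This proves row 1.

### 3.2 Single pair, and single target without S

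Given $\tau\ge1$, call a neighbor of $t$ *light* if its degree is at most $\tau$, and *heavy* otherwise. Let $h$ be the number of light neighbors. The vector $\beta Pe_t$ equals $\beta/\deg(u)$ at each neighbor $u$ of $t$ and is zero elsewhere. Split it into its light and heavy parts, $f_L$ and $f_H$. By (1),

$$\Pi e_t=\alpha e_t+\Pi f_L+\Pi f_H,\qquad |f_L|=\beta h,\qquad 0\le f_H\le1/\tau. \tag{4}$$

**Lemma 2.** *In time $O(\deg(t)+h\tau)$ one can compute a vector $p\ge0$, and obtain constant-time access to a vector $g$, such that*

$$\Pi e_t=p+\Pi g,\qquad 0\le g\le2/\tau.$$

*With S and A, the time is $O(1+h\tau)$.*

*Proof.* Scan the neighbors of $t$, and set $p=\alpha e_t$ and $r=f_L$. Maintain a list of the vertices $v$ with $r(v)>1/\tau$. While there is such a vertex, put $\rho=r(v)$ and *push*:

$$p\leftarrow p+\alpha\rho e_v,\qquad r\leftarrow r-\rho e_v+\beta\rho Pe_v.$$

By (1), this preserves $p+\Pi r$. It takes time $O(\deg(v))$ and lowers $|r|$ by $\alpha\rho\deg(v)>\alpha\deg(v)/\tau$. Initially $|r|\le h$, so all pushes together take time $O(h\tau)$. Finally, take $g=r+f_H$.

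With S and A, the initial scan can be avoided. The light neighbors form a prefix of the sorted list, and $f_H(u)$ can be evaluated with one adjacency query and one degree query. ∎

Apply the lemma with $\tau=Cz$. In the worst case its cost is $O(nz)=O(n+T)$.

For the average case, note that each vertex is a light neighbor of at most $\tau$ targets. So the average of $h$ is at most $\min\{2d,\tau\}$. The average of $h\tau$ is therefore $O(\min\{dz,z^2\})$, which is $O(T)$ because $z$ is $T/d$ or $\sqrt T$. Thus the average cost is $O(d+T)$, or $O(T)$ with S and A.

It remains to estimate $(\Pi g)(s)$, which is at most $\pi(s,t)$.

**Single pair (rows 2–4).** Here $Tz=1/\delta$. Average $g$ over the endpoints of $\lceil T\rceil$ discounted walks from $s$, and add $p(s)$. The estimate is unbiased. By (3), its variance is at most

$$2\pi(s,t)/(\tau T)=2\delta\pi(s,t)/C.$$

The total cost is $O(T+k)$ unless $T<n$ in row 2, or $d>1/\delta$ in row 4. In the first situation $T=1/\delta$, and in the second $k=1/\delta$. Plain sampling then has the required cost.

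**Single target without S.** Here $xz=1/\delta$. If $x=1$, output $p$. Its error is at most $2/\tau=2\delta/C<c\delta$.

If $x>1$, then J is available and $Tz=n/\delta$. Start from the estimate $p$ and run $N=\lceil T\rceil$ discounted walks, each from a fresh jump. When a walk from $s$ ends at $w$, add $ng(w)/N$ to the estimate for $s$. Each estimate is unbiased. By (3), its variance is at most

$$2n\pi(s,t)/(\tau T)=2\delta\pi(s,t)/C.$$

The average cost is $O(d+T)$, as required. The worst-case cost is $O(n+T)=O(T)$, since in that case $F(n)=1$ and so $T\ge n$.

### 3.3 Single target with S

The next lemma proves row 7 and completes row 5.

**Lemma 3.** *With S, single target can be solved in expected time $O(\sqrt{n\deg(t)/\delta})$. The same algorithm takes expected time $O(1/\delta)$ on average over $t$.*

*Proof.* We run power iteration with the randomized rounding of [9]. Put $r_0=e_t$ and $\theta_i=\delta/(Ci^2)$. Round $i\ge1$ starts with $r_i=0$ and does the following for each $v$ with $r_{i-1}(v)>0$:

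> Draw a fresh uniform $U\in(0,\theta_i)$. For each neighbor $u$ of $v$ whose share $w=\beta r_{i-1}(v)/\deg(u)$ is at least $U$, add $\max\{w,\theta_i\}$ to $r_i(u)$.

Stop when a round ends with $r_i=0$, and output $\alpha\sum_i r_i$.

The expected amount sent from $v$ to $u$ is $w$. Hence $\mathbb E[r_i\mid\text{earlier rounds}]=\beta Pr_{i-1}$, and $\mu_i:=\mathbb E r_i=(\beta P)^ie_t$.

*Time.* The neighbors that receive an addition form a prefix of the sorted list of $v$. Every vertex processed after round 1 received an addition in the previous round. So the time is $O(1+\text{number of additions})$.

In round $i$, a vertex $u$ receives at most $\deg(u)$ additions, each of size at least $\theta_i$. The expected number of additions in that round is therefore at most

$$
\sum_u\min\Big\{\deg(u),\frac{\mu_i(u)}{\theta_i}\Big\}
\le\sum_u\sqrt{\frac{\deg(u)\mu_i(u)}{\theta_i}}
\le\sqrt{\frac{n\,|\mu_i|}{\theta_i}}
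=\sqrt{\frac{n\beta^i\deg(t)}{\theta_i}},
$$

by Cauchy–Schwarz and (2). Summing over $i$ gives the first bound. In particular, the algorithm stops almost surely.

The rows of $P^i$ sum to $1$, so the average over $t$ of $\sum_u\mu_i(u)/\theta_i$ is $\beta^i/\theta_i$. Summing over $i$ gives the second bound.

*Error.* Fix $s$. By (1),

$$M_i=\alpha\sum_{j<i}r_j(s)+(\Pi r_i)(s)$$

is a martingale with $M_0=\pi(s,t)$.

Condition on the rounds before $i$. Additions with $w\ge\theta_i$ are then deterministic. The other additions made by a vertex $v$ contribute to $(\Pi r_i)(s)$ an amount in $[0,\theta_i]$, because $\sum_u\pi(s,u)=1$. These amounts are independent for different $v$, and each has variance at most $\theta_i$ times its mean. Taking expectations,

$$\mathbb E(M_i-M_{i-1})^2\le\theta_i\,(\Pi\mu_i)(s)\le\theta_i\,\pi(s,t).$$

The last inequality holds because $\Pi(\beta P)^i$ is a tail of the series for $\Pi$.

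Martingale increments are orthogonal and $\sum_i\theta_i\le2\delta/C$. Hence $\mathbb E(M_i-\pi(s,t))^2\le2\delta\pi(s,t)/C$ for all $i$. Almost surely, $M_i$ equals the output for all large $i$. By Fatou's lemma, the output satisfies the same bound. ∎

### 3.4 Single node

We estimate $\sigma=\sum_s\pi(s,t)=n\pi(t)$. Summing the coordinates of (4), and applying (2) to the light part, gives

$$\sigma=\alpha+\mathbb E\big[\beta h/\deg(W)\big]+\mathbb E\big[nf_H(W')\big].$$

Here $W$ is the endpoint of a discounted walk from a uniformly random light neighbor, and that term is omitted if $h=0$. The vertex $W'$ is the endpoint of a discounted walk from a uniformly random vertex.

If both random variables lie in $[0,M]$, then by (3) and Chebyshev's inequality, any number $N\ge CM/\sigma$ of samples of each suffices. Walks of length at most one give the lower bound

$$\sigma\ge\alpha+\alpha\beta\sum_{u\sim t}1/\deg(u).$$

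*In any model*, take $\tau=n$. There are no heavy neighbors, so $W'$ is not needed and $M=h=\deg(t)$. By Cauchy–Schwarz, $\sum_{u\sim t}1/\deg(u)\ge h^2/(2m)$. Thus $\sigma=\Omega(1+h^2/m)$, and $N=O(\min\{\deg(t),\sqrt m\})$ suffices. This proves rows 11 and 13.

*With J, S and A*, take $\tau=\sqrt n$. Use S to find $h$ by binary search and to sample light neighbors. Use J to sample $W'$, and A to evaluate $f_H$. Now $M=h+\sqrt n$ is a valid bound and $\sigma=\Omega(1+h/\sqrt n)$, so $N=O(\sqrt n)$ suffices. This proves row 10. The better of the two algorithms gives row 12.

This completes the proof of Theorem 1(a).

## 4. Lower bounds

### 4.1 One switch

Each hard graph $G$ is a disjoint union of graphs $X$, $Y$ and $K_{n,\lceil d\rceil}$. Both $X$ and $Y$ have $O(n)$ vertices and $O(m)$ edges, so $G$ has the required size. In the average case, the inputs we consider will form a constant fraction of all inputs. It therefore suffices to prove the bound for each such input.

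Choose a random edge $ab$ of $X$ and, independently, a random edge $uv$ of $Y$. The *switch* produces a graph $G'$ by

$$ab,\ uv\quad\longmapsto\quad av,\ ub,$$

overwriting the four adjacency-list entries in place. It preserves all degrees. Call the switch *balanced* if $\deg(a)=\deg(u)$ and $\deg(b)=\deg(v)$ always hold. In that case the sorted lists also change only in those four entries.

Let $L\ge1$ be the bound we want to prove. Call a random vertex pair *spread* if it equals each fixed pair with probability $O(1/L)$. Call $X$ *hidden* if it contains no input vertex and, when J is available, has $O(n/L)$ vertices.

**Lemma 4.** *Fix an input, and suppose that:*

1. *For every outcome of the switch, some required value has no estimate that is acceptable in both $G$ and $G'$.*
2. *The switch is balanced, or S is absent.*
3. *The pair $uv$ is spread.*
4. *Either (i) $ab$ is spread, and so are $av$ and $ub$ if A is available; or (ii) $X$ is hidden.*

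*Then every correct algorithm makes $\Omega(L)$ expected queries on $G$.*

*Proof.* Run the algorithm on $G$ and $G'$ with the same coins and jump outcomes. By condition 1, the runs differ with probability at least $1-2\eta$.

Degree queries and jumps have the same answers in both graphs. A neighbor query, sorted or not, differs only if it reads $ab$ or $uv$ in $G$. An adjacency query differs only on $ab$, $uv$, $av$ or $ub$.

Consider the run on $G$. In case (i), call a query *revealing* if its answer differs in $G'$. In case (ii), call it revealing if it is a jump into $X$, or if it reads or tests $uv$. A hidden $X$ can be entered only by a jump. So in both cases, the runs agree unless some query is revealing.

The run on $G$ is independent of the switch. Given its history, its next query is therefore revealing with probability $O(1/L)$. If this run makes $Q$ queries, then

$$1-2\eta\le\mathbb E[\text{number of revealing queries}]=O(\mathbb E Q/L).\qquad∎$$

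For rows 1–9, we verify condition 1 by exhibiting a *witness*. This is a required pair with one vertex in $X$ and the other in $Y$, such that for some $j\le4$ the simple random walk in $G'$ goes from the first to the second in $j$ steps with probability at least $\delta/16$.

The value of $\pi$ on a witness is $0$ in $G$ and at least $\alpha\beta^4\delta/16\ge2c\delta$ in $G'$. Acceptable estimates are thus below $c\delta$ in $G$ and above $c\delta$ in $G'$.

### 4.2 The bound $\Omega(T)$

Take $L=T$ and $y=T/z$. Then $1\le y,z\le n$, and in the average case $y\le\min\{z,d\}$.

A *block* is a complete bipartite graph with $\lfloor2z\rfloor$ left vertices and $\lfloor2y\rfloor$ right vertices. In the worst case, $Y$ is one block, with $O(T)$ edges. In the average case, $Y$ consists of $\lceil n/z\rceil$ blocks. It then has $\Theta(n)$ left vertices, $O(n)$ right vertices and $O(ny)=O(m)$ edges.

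Let $t$ be any left vertex. Choose $uv$ uniformly among the edges of its block whose left endpoint $u$ is not $t$. There are at least $T/2$ choices, so $uv$ is spread. In $G'$,

$$\Pr[v\to t]\ge\frac1{2z},\qquad \Pr[u\to *\to t]\ge\frac1{4z},$$

where $*$ ranges over the right vertices of the block other than $v$.

**Instance 1: single source, single pair, and single target with S.** Let $X$ be a copy of $Y$, and let $s$ be any of its left vertices. Choose $ab$ relative to $s$ just as $uv$ was chosen relative to $t$.

The switch is balanced. Each of the four pairs is uniform over at least $T/2$ values, so it is spread. The steps $s\to b$ and $a\to v$ have probability at least $1/(2y)$, and $b\to u$ has probability at least $1/(2z)$. This gives:

| Problem | Walk in $G'$ | Probability at least |
|---|---|---|
| source | $s\to b\to u$ | $1/(4T)$ |
| pair | $s\to b\to u\to *\to t$ | $1/(16Tz)$ |
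| target | $a\to v\to t$ | $1/(4T)$ |
| target | $b\to u\to *\to t$ | $1/(8z^2)$ |

For each problem, one of its walks has probability at least $1/(16F(T))\ge\delta/16$ and so gives a witness.

**Instance 2: single target without S.** Let $X$ consist of $\lceil n/x\rceil$ copies of $K_{\lceil x\rceil,\lceil x\rceil}$. Since $x\le d$, it has $O(n)$ vertices and $O(m)$ edges. Let $ab$ be a uniformly random oriented edge of $X$.

The walk $a\to v\to t$ has probability at least $1/(4xz)\ge\delta/4$ and gives a witness. Without J, the graph $X$ is hidden. With J, the pairs $ab$, $av$ and $ub$ are uniform over at least $nx$, $ny$ and $nz/2$ values, respectively. Each of these numbers is at least $T/2$, so the pairs are spread.

Lemma 4 now gives $\Omega(T)$ in all of rows 1–9.

### 4.3 The bound $\Omega(k)$

This concerns rows 4 and 8–13. In these rows $k\ge1$, with $k\le\sqrt m$ in the worst case and $k\le d$ in the average case. Take $L=k$ and $q=4\lfloor k\rfloor$.

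Let $Y$ be one copy of $K_{q,q}$ in the worst case, and $\lceil n/k\rceil$ copies in the average case. Let $t$ be any vertex of $Y$. This time take $u=t$, and let $v$ be a uniformly random neighbor of $t$. The pairs $uv$ and $av$ are spread because they contain $v$. The switch makes $b$ a neighbor of $t$.

The graph $X$ is one of the two gadgets below. Each has $O(k)$ vertices, maximum degree $q$, and at least $q/2$ *small* vertices, meaning vertices of degree at most $2$. For single pair, we instead let $X$ be $\lceil n/k\rceil$ copies of the gadget, let $s$ be any small vertex, and switch in the copy containing $s$.

**Instance 3: S is absent.** The gadget is $K_{q,2}$, whose two vertices of degree $q$ are called $a$ and $a'$. Let $b$ be a uniformly random small vertex. The pairs $ab$ and $ub$ are spread because they contain $b$.

**Instance 4: S is available.** Start with $K_{q,q}$ and fix a vertex $b$. Replace $q/2$ of its edges by edges from $b$ to new leaves. Let $a$ be a uniformly random non-leaf neighbor of $b$.

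The vertices $a,b,u,v$ all have degree $q$, so the switch is balanced. The pair $ab$ is spread, which gives condition 4 if A is absent. If A is available, the problem is single node, and either J is absent or $k\le\sqrt n$. Since $X$ has $O(k)$ vertices, it is then hidden.

Conditions 2–4 of Lemma 4 thus hold in both instances. It remains to check condition 1.

*Single pair (row 4).* In Instance 3, the walk $s\to a'\to b\to t$ has probability $1/(4q)$. In Instance 4, the walk $s\to b\to t$ has probability $1/q$. Both give witnesses, since $q\le4/\delta$.

*Single target (rows 8 and 9).* Here S is absent, so we use Instance 3. The step $b\to t$ has probability $1/2$ and gives a witness.

*Single node (rows 10–13).* Again write $\sigma=\sum_w\pi(w,t)$. In both $G$ and $G'$, (2) gives $\sum_w\deg(w)\pi(w,t)=\deg(t)=q$. Hence

$$\sigma=1+\sum_w\pi(w,t)\Big(1-\frac{\deg(w)}q\Big). \tag{5}$$

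In $G$, the component of $t$ is $q$-regular, so $\sigma=1$.

In $G'$, that component has maximum degree $q$. Every term of the sum in (5) is therefore nonnegative, and each small vertex $w$ contributes at least $\pi(w,t)/2$. In Instance 3, the small vertex $b$ has $\pi(b,t)\ge\alpha\beta/2$. In Instance 4, each of the $q/2$ leaves has $\pi(w,t)\ge\alpha\beta^2/q$. In either case,

$$\sigma\ge1+\alpha\beta^2/4\ge1+8c.$$

Since $(1-c)(1+8c)\ge1+c$, no estimate of $\pi(t)$ is acceptable in both graphs.

Lemma 4 gives $\Omega(k)$. In rows 10–13 this is $\Omega(B)$. In rows 1–9, use the hard graph for the larger of $T$ and $k$, and recall that $B=\Theta(T+k)$. This completes the proof of Theorem 1. ∎
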